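\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}

\newcommand{\N}{\mathbb{N}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\fst}{\mathrm{first}}
\newcommand{\lst}{\mathrm{last}}

\title{On Word Equations with Arbitrarily Many Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A word equation with loops has the form
$x_0u_1^ix_1\cdots u_m^ix_m=y_0v_1^iy_1\cdots v_n^iy_n$. Such equations arise
when two runs of a transducer are pumped together. Holub and Kortelainen asked
whether a fixed number of exponents $i$, independent of $m$ and $n$, forces the
equation for every $i$. We prove that it does: any ten positive exponents
suffice, and so do the exponents $1,\dots,9$. The previous general bound was
$m+n$. The proof cancels the loops from left to right, by means of an extension
of the periodicity lemma of Fine and Wilf to pumped words. We also show that the
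exponents $0,1,2,3$, which suffice for two loops on each side, do not suffice
for four. As consequences, we obtain test sets and a pumping lemma for streaming
string transducers whose bounds do not depend on the number of loops.
\end{abstract}

%======================================================================
\section{Introduction}

Hakala and Kortelainen \cite{HaKo99} showed that if the equation
\begin{equation}\label{eq:main}
  x_0u_1^ix_1\cdots u_m^ix_m \;=\; y_0v_1^iy_1\cdots v_n^iy_n
\end{equation}
between words holds for $i=0,1,2,3$, and if $m=n=2$, then it holds for every $i$.
Filiot, Raskin, Reynier, Servais and Talbot \cite{FRRST10} built on this result
to decide functionality of visibly pushdown transducers. They pump two runs on
the same input and read the equality of the outputs as a system of word
equations. When the two runs produce output at different speeds, the outputs
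slide along each other, and a loop of one ends up inside a periodic stretch of
the other. Periodicity then forces conjugate primitive roots, after which loops
can be moved and cancelled.

Two loops per side are enough in \cite{FRRST10}, one for the calls and one for
the returns. For two-way or streaming transducers, the number of loops grows with
the machine. By Ehrenfeucht's compactness property \cite{AL85,Guba86}, finitely
many exponents suffice in (\ref{eq:main}) for each $m$ and $n$. Holub and
Kortelainen \cite{HoKo07} asked whether there is a single number $q$ such that
the exponents $0,\dots,q$ suffice for \emph{all} $m$ and $n$.

The value $q=3$ does not work. Let $t=\mathtt{01010010}$ and
$P(i)=(\mathtt{01})^i\,\mathtt{0}^i\,(\mathtt{10010})^i$. As
Figure~\ref{fig:example} shows, $P(i)=t^i$ for $i\le 2$. For $i\ge 3$, the word
$P(i)$ starts with $\mathtt{010101}$, whereas $t$ starts with $\mathtt{010100}$.
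Fix $k\ge 3$ and consider the following equation, with four loops on each side:
\begin{equation}\label{eq:example}
  t^i\,P(i)\,t^k \;=\; t^k\,P(i)\,t^i .
\end{equation}
It holds for $i\le 2$ and for $i=k$. For any other $i$, cancel $t^{\min(i,k)}$ on
the left: one side now starts with $P(i)$ and the other with $t$, so they differ.
Hence (\ref{eq:example}) holds exactly for $i\in\{0,1,2,k\}$.

\begin{figure}[!ht]
\centering
\begin{tabular}{c@{\qquad}l@{\qquad}l}
$i$ & $P(i)$ & $t^i$\\ \hline
$1$ & $\mathtt{01\cdot 0\cdot 10010}$ & $\mathtt{01010010}$\\
$2$ & $\mathtt{0101\cdot 00\cdot 1001010010}$ & $\mathtt{01010010\cdot 01010010}$\\
$3$ & $\mathtt{01010\underline{1}\cdots}$ & $\mathtt{01010\underline{0}\cdots}$
\end{tabular}
\caption{Three loops that imitate a single loop for the exponents $1$ and $2$.}
\label{fig:example}
\end{figure}

We answer the question of Holub and Kortelainen positively: if (\ref{eq:main})
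holds for ten positive exponents, or for nine consecutive positive exponents, then
it holds for all exponents. So one can take $q=9$. We do not determine the best
constant. By (\ref{eq:example}), the least number of positive exponents that
always suffices lies between $4$ and $10$.

Part of the proof resembles the sliding argument of \cite{FRRST10}. There, the result of
\cite{HaKo99} first makes all exponents available, so that overlaps can be made
as long as needed. Here only ten exponents are available. A loop may then be far
shorter than the period it slides into, and later loops may hide the mismatch
that it causes, as they do in $P(2)$. Our main tool says that a mismatch cannot
be hidden for a whole period at three positive exponents, however many loops
follow.

\paragraph{Related Work}
Kortelainen \cite{Ko98} proved that the exponents $0,\dots,m+n+2$ suffice in
(\ref{eq:main}). Saarela \cite{Sa15} showed, by polynomials and linear algebra,
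that any $m+n$ exponents suffice. To our knowledge this is the best earlier bound
for the general equation.

Constant bounds were known under restrictions. Besides the case $m=n=2$, Holub and
Kortelainen \cite{HoKo07} proved that three consecutive exponents, all at least
$2$, suffice when $n=1$. They also treated the case where the primitive roots of
the loops on each side have a common length. Saarela \cite{Sa17} proved that
if $v^i=u_1^i\cdots u_m^i$ holds for three positive exponents, then the words
commute; this improved a result of Holub \cite{Ho01}. He then showed that three
positive exponents suffice in (\ref{eq:main}) when all the words $x_j$ and $y_j$
are empty \cite{Sa19}. Equation (\ref{eq:example}) shows that this last statement
fails in the presence of constant words. The identity $P(2)=t^2$ on which it is
built is not ours: it is a Sturmian solution of
$(u_1\cdots u_m)^2=u_1^2\cdots u_m^2$, see Peltom\"aki and Whiteland \cite{PW17}.

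We take from \cite{Sa17,Sa19} the idea of weighting the letters so that a period
has weight zero, and of looking at the prefixes of largest weight. Counting
arguments at three exponents already appear in \cite{Ho01,HoKo07}. What we add is
a way to iterate the weighting, with weights that count the previously selected
positions. It tolerates constant words and loops of all lengths, and it needs
only one period of room.

Equations with loops are also used in the study of finite-valued streaming string
transducers \cite{FJLMPW25}. We return to this model in Section~\ref{sec:cons}.

\paragraph{Organization of the paper}
Section~\ref{sec:def} fixes the notation and states the main theorem.
Section~\ref{sec:words} collects the classical facts on words that we use.
Section~\ref{sec:reduction} reduces the main theorem to a statement about pumped
prefixes of a periodic word, and Section~\ref{sec:periodic} proves that
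statement. Section~\ref{sec:cons} gives the consequences for test sets and
transducers.

%======================================================================
\section{Word Equations with Loops}\label{sec:def}

Let $\Sigma$ be an alphabet and $\N=\{0,1,2,\dots\}$. We write $\epsilon$ for the
empty word and $|w|$ for the length of $w$. Positions in words are numbered from
$1$.

\begin{definition}[Expressions]
\rm
An \emph{expression} is a finite sequence of \emph{items}. An item is either a
letter or a \emph{loop} $[w]$, where $w$ is a nonempty word. The \emph{length} of
the loop $[w]$ is $|w|$. The \emph{value} $F(i)$ of an expression $F$ at
$i\in\N$ is the word obtained by replacing every loop $[w]$ by $w^i$.
\end{definition}

Words are identified with expressions without loops. A \emph{prefix} of an
expression is an initial sequence of its items, so it never cuts a loop. The two
sides of (\ref{eq:main}) are values of expressions, once the empty words $u_j$ and
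$v_j$ are dropped. We say that $F$ and $G$ \emph{agree} on a set $I\subseteq\N$
if $F(i)=G(i)$ for all $i\in I$.

The length of $F(i)$ has the form $\alpha+\beta i$ with $\alpha,\beta\ge 0$.
Therefore
\begin{equation}\label{eq:growth}
  |F(b)|\;\le\;|F(c)|\;\le\;\frac{c}{b}\,|F(b)| \qquad\text{for } 1\le b\le c .
\end{equation}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $I$ be a set of ten positive integers, or of nine consecutive positive
integers. If two expressions agree on $I$, then they agree on $\N$.
\end{theorem}

Its proof occupies Sections~\ref{sec:words} to~\ref{sec:periodic}.

%======================================================================
\section{Preliminaries on Word Combinatorics}\label{sec:words}

For a nonempty word $w$, let $w^\omega=www\cdots$. For finite or infinite words
$x$ and $y$, let $\lcp(x,y)\in\N\cup\{\infty\}$ be the length of their longest
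common prefix. A nonempty word is \emph{primitive} if it is not a power of a
shorter word. Every nonempty word is a power of a unique primitive word, its
\emph{primitive root}. The \emph{conjugates} of $t$ are the words $t''t'$ with
$t=t't''$. Every suffix of $t^\omega$ has the form $s^\omega$ with $s$ a conjugate
of $t$.

The next lemma is standard \cite{Lo83}. Its first item is a weak form of the
theorem of Fine and Wilf \cite{FW65}.

\begin{lemma}[classical]\label{lem:classical}
Let $t$ and $w$ be nonempty words.
\begin{enumerate}
\item If $w^\omega\neq t^\omega$, then $\lcp(w^\omega,t^\omega)<|w|+|t|$.
\item If $t$ is primitive, then so are its conjugates, and $w^\omega=t^\omega$
  holds only if $w\in t^*$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:move}
Let $t$ be primitive and $v\neq\epsilon$. If $yv^\omega=t^\omega$, then there is
$\beta\ge1$ such that $yv^i=t^{\beta i}y$ for all $i\in\N$.
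\end{lemma}

\begin{proof}
Write $y=t^kt'$ with $t=t't''$. Then $v^\omega=(t''t')^\omega$, so
$v=(t''t')^\beta$ for some $\beta\ge1$ by Lemma~\ref{lem:classical}.2. Hence
$yv^i=t^kt'(t''t')^{\beta i}=t^{\beta i}t^kt'$.\qed
\end{proof}

We also use the following evident property of affine functions.

\begin{lemma}\label{lem:affine}
Let $a<b<c$ and let $f$ be an affine function with $f(a)\le\mu$, $f(c)\le\mu$ and
$f(b)=\mu$. Then $f(a)=f(c)=\mu$.
\end{lemma}

%======================================================================
\section{From Equations to Periodic Prefixes}\label{sec:reduction}

This section derives Theorem~\ref{thm:main} from Theorem~\ref{thm:periodic}, which
is proved independently in Section~\ref{sec:periodic}. That theorem says the
following. Let $t$ be primitive, let $1\le a<b<c$, and let $K$ start with a loop
$[w]$ such that $w\notin t^*$. If $K(a)$, $K(b)$ and $K(c)$ are prefixes of
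$t^\omega$, then $|K(b)|<|w|+|t|$.

Let $t$ be primitive, and let $H$ be an expression whose last item is a letter
$\#$ that does not occur in $t$. We say that $H$ \emph{departs from} $t$ if its
first item is
\begin{itemize}
\item a letter different from the first letter of $t$, in which case we put
  $r_H=0$; or
\item a loop $[w]$ with $w\notin t^*$, in which case we put
  $r_H=\lcp(w,t^\omega)$.
\end{itemize}
For $i\ge1$, the word $H(i)$ follows $t^\omega$ for at least $r_H$ letters. Its
\emph{excess} is the number of further periods for which it does so:
$$
  e_H(i)\;=\;\frac{\lcp(H(i),t^\omega)-r_H}{|t|}\;\ge\;0 .
$$
The first lemma shows that the excess cannot be large at three exponents.

\begin{lemma}\label{lem:excess}
Let $H$ depart from $t$ and let $1\le a<b<c$. Then
$$
  e_H(a)<1,\qquad\text{or}\qquad e_H(b)<2,\qquad\text{or}\qquad
  e_H(c)<1+\frac{c+1}{b}.
$$
\end{lemma}

\begin{proof}
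Let $T=|t|$, $z=t^\omega$ and $\lambda(i)=\lcp(H(i),z)$. If $H$ starts with a
letter, or with a loop $[w]$ such that $w$ is not a prefix of $z$, then the excess
is always $0$. So assume that $H$ starts with $[w]$ and that $r_H=|w|$. By
Lemma~\ref{lem:classical}, $\lcp(w^\omega,z)<|w|+T$. If $w^c$ is not a prefix of
$z$, then $\lambda(c)=\lcp(w^\omega,z)$, and so $e_H(c)<1$. We may thus assume that
$w^c$ is a prefix of $z$. This gives
\begin{equation}\label{eq:short}
  (c-1)|w|<T .
\end{equation}

Let $L$ be the longest prefix of $H$ such that $L(a)$, $L(b)$ and $L(c)$ are
prefixes of $z$. It contains the first loop of $H$, and it does not contain the
last item $\#$. We construct an expression $K$ that starts with $[w]$, whose values
at $a$, $b$ and $c$ are prefixes of $z$, and that satisfies one of the following:
\begin{enumerate}
\item[$(i)$] $\lambda(i)=|K(i)|$ for some $i\in\{a,b,c\}$;
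\item[$(ii)$] $\lambda(i)<|K(i)|+T$ for some $i\in\{b,c\}$.
\end{enumerate}
If the item following $L$ is a letter, then $K=L$ satisfies $(i)$, by the
maximality of $L$.

Suppose that the item following $L$ is a loop $[v]$. For $i\in\{a,b,c\}$, write
$z=L(i)z_i$ and put $\ell_i=\lcp(v^\omega,z_i)$. Whenever $\ell_i<i|v|$, we have
$\lambda(i)=|L(i)|+\ell_i$. By the maximality of $L$, this happens for some $i$.
In particular $\ell=\min(\ell_a,\ell_b,\ell_c)$ is finite. Let $K$ be $L$ followed
by the first $\ell$ letters of $v^\omega$. Its values at $a$, $b$ and $c$ are
prefixes of $z$. If $\ell<a|v|$, then $(i)$ holds at an exponent where the minimum
is attained. If $\ell\ge a|v|$, then an exponent $i$ with $\ell_i<i|v|$ must be $b$
or $c$. For this $i$, Lemma~\ref{lem:classical}.1 gives
$\ell_i<|v|+T\le\ell+T$, which is $(ii)$.

By Theorem~\ref{thm:periodic} and (\ref{eq:growth}), we have
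$|K(a)|\le|K(b)|<|w|+T$. Using (\ref{eq:growth}) and (\ref{eq:short}), we also get
$$
  |K(c)|\;<\;\frac cb\,(|w|+T)\;=\;|w|+\frac{(c-b)|w|+cT}{b}
  \;<\;|w|+\frac{c+1}{b}\,T .
$$
The exponent $i$ given by $(i)$ or $(ii)$ now yields the first, second or third
alternative of the lemma, according as it is $a$, $b$ or $c$.\qed
\end{proof}

The second lemma is a sliding argument. It shows that the first loops of the two
sides generate the same infinite word.

\begin{lemma}\label{lem:first}
Let $I$ be as in Theorem~\ref{thm:main}. Let $F=[u]F'$ and $G=y[v]G'$, where $y$
is a word. If $F$ and $G$ agree on $I$, then $u^\omega=yv^\omega$.
\end{lemma}

\begin{proof}
Suppose that $u^\omega\neq yv^\omega$. Let $t$ be the primitive root of $u$, and
let $T=|t|$ and $z=t^\omega$. Append a fresh letter $\#$ to $F$ and to $G$. They
still agree on $I$.

Write $F=CH$, where $C$ is the longest prefix of $F$ such that all its loops have
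length divisible by $T$ and $C(i)$ is a prefix of $z$ for all $i\in\N$. The residue
of $|C(i)|$ modulo $T$ does not depend on $i$. So there is a conjugate $s$ of $t$
with $z=C(i)s^\omega$ for all $i$. The expression $H$ ends with $\#$. It departs
from $s$, since otherwise its first item could be added to $C$. Write $G=C'H'$ in
the same way, where $H'$ departs from a conjugate $s'$ of $t$. Below, the excess of
$H$ refers to $s$ and that of $H'$ refers to $s'$.

The prefix $C$ contains $[u]$, so $|C(i)|=|C(0)|+\kappa Ti$ for an integer
$\kappa\ge1$. The prefix $C'$ contains no loop: otherwise $yv^i$ would be a prefix
of $z$ for all $i$, contrary to our assumption. For $i\in I$, computing the common
prefix of $F(i)=G(i)$ with $z$ on each side gives
$$
  |C(0)|+\kappa Ti+r_H+T\,e_H(i)\;=\;|C'(0)|+r_{H'}+T\,e_{H'}(i).
$$
So there is a real number $i_0$ such that $e_{H'}(i)-e_H(i)=\kappa(i-i_0)$ for all
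$i\in I$. Since excesses are nonnegative and $\kappa\ge1$, we obtain for $i\in I$:
\begin{equation}\label{eq:slide}
  e_{H'}(i)\ge i-i_0 \quad\text{if } i\ge i_0,
  \qquad\qquad
  e_H(i)\ge i_0-i \quad\text{if } i\le i_0 .
\end{equation}
We count the elements of $I$ in three ranges.

\begin{enumerate}
\item \emph{At most two elements are $\ge i_0+1$.} Suppose that $a<b<c$ are such
  elements. By (\ref{eq:slide}), $e_{H'}(a)\ge1$, $e_{H'}(b)\ge2$ and
  $e_{H'}(c)\ge c-b+2$. Moreover $c-b+2\ge1+(c+1)/b$, because this inequality is
  equivalent to $(b-1)(c-b)\ge1$. This contradicts Lemma~\ref{lem:excess}.

\item \emph{At most three elements are $\le i_0-3$, and at most two if $I$ is an
  interval.} At these elements, $e_H\ge3$. Suppose that $a<b<c<d$ are four of them.
  If $d<2c$, then $1+(d+1)/c\le3$, and the triple $(b,c,d)$ contradicts
  Lemma~\ref{lem:excess}. If $d\ge2c$, then
  $e_H(c)\ge3+d-c\ge3+c>1+(c+1)/b$, and the triple $(a,b,c)$ contradicts it.

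  If $I$ is an interval and has three elements in this range, then it has three of
  the form $b-1,b,b+1$ with $b\ge2$. As $1+(b+2)/b\le3$, they contradict
  Lemma~\ref{lem:excess}.

\item \emph{At most four elements lie strictly between $i_0-3$ and $i_0+1$}, since
  this open interval has length $4$.
\end{enumerate}
Thus $|I|\le9$, and $|I|\le8$ if $I$ is an interval. This is a contradiction.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $F$ and $G$ agree on $I$. We use induction on their total number of loops. The
affine functions $|F(i)|$ and $|G(i)|$ coincide on $I$, hence everywhere. So if one
expression has no loop, neither has the other, and the claim is clear.

Otherwise write $F=x[u]F'$ and $G=y[v]G'$ with $x,y$ words, say $|x|\le|y|$. Then
$x$ is a prefix of $y$, and after cancelling it we may assume that $x=\epsilon$.
Let $u=t^\alpha$ with $t$ primitive. By Lemmas~\ref{lem:first} and~\ref{lem:move},
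there is $\beta\ge1$ such that, for all $i\in\N$,
$$
  F(i)=t^{\alpha i}F'(i)\qquad\text{and}\qquad G(i)=t^{\beta i}\,y\,G'(i).
$$
Let $\gamma=\min(\alpha,\beta)$, and consider the expressions
$[t^{\alpha-\gamma}]F'$ and $[t^{\beta-\gamma}]\,y\,G'$, where a loop on the empty
word is omitted. They have equal values at exactly the same exponents as $F$ and
$G$, and they have fewer loops in total. The induction hypothesis applies.\qed
\end{proof}

%======================================================================
\section{Loops in a Periodic Word}\label{sec:periodic}

Throughout this section, $t$ is a primitive word, $T=|t|$ and $z=t^\omega$. We fix
integers $1\le a<b<c$, called the \emph{times}, and an expression $K$ such that
$K(a)$, $K(b)$ and $K(c)$ are prefixes of $z$. We prove the following.

\begin{theorem}\label{thm:periodic}
If $K$ starts with a loop $[w]$ and $|K(b)|\ge|w|+T$, then $w\in t^*$.
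\end{theorem}

For $K=[w]$ this follows from Lemma~\ref{lem:classical}. The content of the theorem
is that the same length $|w|+T$ is enough when arbitrary items follow the loop. The
expression $[\mathtt{01}][\mathtt{0}][\mathtt{10010}]$ of Figure~\ref{fig:example},
followed by the word $\mathtt{01010010}$, shows that two times would not be enough,
and that $a=0$ cannot be allowed.

The plan is to mark letters of $K$ so that the marks fall on a periodic set of
positions of $z$. We then thin this set out until one position per period is left.

\paragraph{Markings}
An \emph{unfolding} $E$ of $K$ is obtained by replacing some loops $[w]$ by
$w\langle w\rangle$ or by $\langle w\rangle w$. Here $\langle w\rangle$ is a
\emph{short loop}, whose value at $i\ge1$ is $w^{i-1}$. Thus $E(i)=K(i)$ at all
three times. From now on, the loops of $E$ include its short loops.

The \emph{symbols} of $E$ are its occurrences of letters, inside or outside loops.
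Each position of $E(i)$ is a \emph{copy} of one symbol. A \emph{marking} of $E$
selects some symbols, none of them in a short loop. A position is \emph{marked} if
it is a copy of a marked symbol. A loop is \emph{marked} if it contains a marked
symbol.

Since $a\ge1$, a marked symbol $s$ has at least one copy at each time $i$. Let
$\fst_s(i)$ and $\lst_s(i)$ be the positions of its first and last copy. Given real
weights on the symbols, let $\Omega_i(p)$ be the total weight of the positions
$1,\dots,p$ of $E(i)$. In the prefix of $E(i)$ that ends at $\fst_s(i)$, or at
$\lst_s(i)$, the number of copies of each symbol is a constant, or $i$, or $i-1$.
Hence
\begin{equation}\label{eq:affine}
  \Omega_i(\fst_s(i)) \text{ and } \Omega_i(\lst_s(i))
  \text{ are affine functions of } i .
\end{equation}
Taking all weights equal to $1$ shows that $\fst_s$ and $\lst_s$ are affine too.

\paragraph{Periodic sets}
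A \emph{periodic set} is a nonempty set $M$ of positive integers such that
$p\in M\Leftrightarrow p+T\in M$ for all $p\ge1$. There are finitely many periodic
sets. If consecutive elements of $M$ always differ by the same number $d$, then $d$
divides $T$, and we call $M$ a \emph{class modulo $d$}. The \emph{density} and the
\emph{discrepancy} of a periodic set $N$ are
$$
  \delta_N=\frac{|N\cap[1,T]|}{T}
  \qquad\text{and}\qquad
  \psi_N(p)=|N\cap[1,p]|-\delta_N\,p .
$$
The function $\psi_N$ has period $T$.

\begin{definition}[Carried sets]
\rm
A marked unfolding $E$ of $K$ \emph{carries} a periodic set $M$ if
\begin{enumerate}
\item[(C1)] the marked positions of $E(b)$ are exactly the elements of
  $M\cap[1,|E(b)|]$;
\item[(C2)] the marked positions of $E(a)$ and of $E(c)$ belong to $M$.
\end{enumerate}
The set $M$ is \emph{carried} if some marked unfolding of $K$ carries it.
\end{definition}

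Condition (C2) is only an inclusion: at times $a$ and $c$, elements of $M$ may be
unmarked. The set of all positive integers is carried, by $K$ with all symbols
marked. Smaller carried sets come from the following maximum principle.

\begin{lemma}\label{lem:refine}
Let $E$ carry $M$ and let $N$ be a periodic set. Suppose that the symbols of $E$
can be weighted so that
\begin{itemize}
\item $\Omega_b(p)=\psi_N(p)$ for every marked position $p$ of $E(b)$, and
\item $\Omega_i(p)\le\psi_N(p)$ for $i\in\{a,c\}$ and every marked position $p$ of
  $E(i)$.
\end{itemize}
Let $\mu$ be the maximum of $\psi_N$ on $M$. Then
$M'=\{p\in M\mid\psi_N(p)=\mu\}$ is carried.
\end{lemma}

\begin{proof}
The set $M'$ is periodic. At each time $i$, every marked position $p$ lies in $M$
and satisfies $\Omega_i(p)\le\psi_N(p)\le\mu$. So a marked position with
$\Omega_i(p)=\mu$ lies in $M'$. At time $b$ the converse holds as well: by (C1),
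the elements of $M'\cap[1,|E(b)|]$ are exactly the marked positions with
$\Omega_b(p)=\mu$.

For a marked symbol $s$, put $f_s(i)=\Omega_i(\fst_s(i))$ and
$l_s(i)=\Omega_i(\lst_s(i))$. By (\ref{eq:affine}) and Lemma~\ref{lem:affine},
$f_s(b)=\mu$ implies $f_s(a)=f_s(c)=\mu$, and similarly for $l_s$.

We define a new marked unfolding item by item. Unmarked letters and unmarked loops
are left as they are. A marked symbol $s$ outside the loops stays marked if and
only if $f_s(b)=\mu$. Now let $[v]$ be a marked loop, and let $\zeta$ be the total
weight of its symbols. At each time $i$, the successive copies of a marked symbol
$s$ of this loop have $\Omega_i$-values
$$
  f_s(i),\quad f_s(i)+\zeta,\quad\dots,\quad f_s(i)+(i-1)\zeta=l_s(i),
$$
and all of these are at most $\mu$. There are three cases.
\begin{itemize}
\item If $\zeta=0$, the values are all equal. Keep the loop, and keep the mark of
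  $s$ if and only if $f_s(b)=\mu$.
\item If $\zeta<0$, only the first copy can reach $\mu$. Replace $[v]$ by
  $v\langle v\rangle$. In the leading word $v$, mark the formerly marked symbols $s$
  with $f_s(b)=\mu$.
\item If $\zeta>0$, only the last copy can reach $\mu$. Replace $[v]$ by
  $\langle v\rangle v$. In the trailing word $v$, mark the formerly marked symbols
  $s$ with $l_s(b)=\mu$.
\end{itemize}
At time $b$, the new marked positions are exactly the old ones with $\Omega_b=\mu$.
At a time $i\in\{a,c\}$, every new marked position is an old one with
$\Omega_i=\mu$. By the first paragraph, the new marked unfolding carries $M'$.\qed
\end{proof}

Let $M$ be a carried set that is minimal for inclusion, and let $E$ carry it. We
first rule out that $M$ is not a class, and then treat the case where it is one.

\subsection{Proof of Theorem \ref{thm:periodic}: case where $M$ is not a class}

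Give weight $1-\delta_M$ to the marked symbols and weight $-\delta_M$ to the
others. Then $\Omega_i(p)$ is the number of marked positions up to $p$, minus
$\delta_M\,p$. By (C1) and (C2), Lemma~\ref{lem:refine} applies with $N=M$.

For consecutive elements $p<p'$ of $M$, we have
$\psi_M(p')-\psi_M(p)=1-\delta_M(p'-p)$. The differences $p'-p$ are not all equal,
so $\psi_M$ is not constant on $M$. The carried set $M'$ given by the lemma is
therefore strictly smaller than $M$. This contradicts minimality, so this case does
not occur.

\subsection{Proof of Theorem \ref{thm:periodic}: case where $M$ is a class}

Let $M=\{p_0,p_0+d,p_0+2d,\dots\}$, where $d$ divides $T$. Call an item of $E$
\emph{active} if it contains or precedes a marked symbol.

\begin{lemma}\label{lem:active}
Every active loop of $E$ is marked, and its length is divisible by $d$.
\end{lemma}

\begin{proof}
If no symbol is marked, there is nothing to prove. Otherwise let $s$ be the last
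marked symbol of $E$, and let $\nu(i)$ be the number of marked positions of $E(i)$.
These positions all lie in $M\cap[1,\lst_s(i)]$. Since $\lst_s(i)\in M$, that set
has $1+(\lst_s(i)-p_0)/d$ elements. The function
$$
  i\;\longmapsto\;\nu(i)-1-\frac{\lst_s(i)-p_0}{d}
$$
is affine. It is at most $0$ at $a$ and $c$, and it vanishes at $b$ by (C1). By
Lemma~\ref{lem:affine} it vanishes at all three times. So at each time $i$, the
marked positions are exactly $p_0,p_0+d,\dots,\lst_s(i)$.

Suppose that some active loop is unmarked. Let $s'$ be the first marked symbol
after it. If there is a marked symbol before the loop, let $s''$ be the last one.
Then $\lst_{s''}(i)$ and $\fst_{s'}(i)$ are consecutive marked positions, so their
distance is $d$ at all three times. But this distance is strictly increasing in
$i$, because the whole loop lies between the two positions. If there is no marked
symbol before the loop, then $\fst_{s'}(i)$ equals $p_0$ at all three times, and it
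is strictly increasing for the same reason. Both situations are impossible, so
every active loop is marked.

Finally, let $[v]$ be a marked loop. Since $b\ge2$, a marked symbol of this loop
has two copies in $E(b)$ at distance $|v|$. Both lie in $M$, so $d$ divides
$|v|$.\qed
\end{proof}

\begin{lemma}\label{lem:full}
We have $d=T$.
\end{lemma}

\begin{proof}
Suppose that $d<T$. As $t$ is primitive, $d$ is not a period of $z$. So there are a
residue $k$ modulo $d$ and a letter $x$ such that $z$ has the letter $x$ at some,
but not all, of the positions congruent to $k$. Let $N$ be the set of positions
congruent to $k$ modulo $d$ at which $z$ has the letter $x$. It is a periodic set,
and $0<\delta_N d<1$.

Consider a symbol of an active item. By Lemma~\ref{lem:active}, all its copies, at
all three times, are at positions congruent to one another modulo $d$. They also
carry the same letter, and $E(a)$, $E(b)$, $E(c)$ are prefixes of $z$. So either all
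these copies lie in $N$ or none does. Give the symbol weight $1-\delta_N$ in the
first case and $-\delta_N$ in the second. Give weight $0$ to the symbols of inactive
items. Only copies of symbols of active items occur up to a marked position. Hence
$\Omega_i(p)=\psi_N(p)$ at every marked position and every time, and
Lemma~\ref{lem:refine} applies.

For $p\in M$, the interval $[p+1,p+d]$ contains at most one element of $N$. So
$\psi_N(p+d)-\psi_N(p)$ is $1-\delta_Nd$ or $-\delta_Nd$, and neither is zero. Thus
$\psi_N$ is not constant on $M$, and Lemma~\ref{lem:refine} gives a strictly smaller
carried set. This contradicts minimality.\qed
\end{proof}

We can now finish the proof of Theorem~\ref{thm:periodic}. Assume that $K$ starts
with $[w]$ and that $|K(b)|\ge|w|+T$. The set $M$ contains a position $p$ with
$|w|<p\le|w|+T$. By (C1), this position is marked in $E(b)$.

The unfolding $E$ starts with $[w]$, with $w\langle w\rangle$ or with
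$\langle w\rangle w$. Since $p>|w|$, in each case $p$ is a copy of a symbol that
lies in or after the first loop of $E$. That loop is therefore active. By
Lemmas~\ref{lem:active} and~\ref{lem:full}, its length $|w|$ is divisible by $T$.
As $w$ is a prefix of $t^\omega$, we conclude that $w\in t^*$.\qed

\begin{remark}
Theorem~\ref{thm:periodic} contains the theorem of Saarela \cite{Sa17}. Suppose that
$v^i=u_1^i\cdots u_m^i$ for three positive exponents, with all words nonempty, and
let $t$ be the primitive root of $v$. Applied to $K=[u_1]\cdots[u_m]\,t$, the
theorem gives $u_1\in t^*$. Removing the first loop and repeating gives $u_j\in t^*$
for all $j$.
\end{remark}

%======================================================================
\section{Test Sets and Pumping of Transducers}\label{sec:cons}

Theorem~\ref{thm:main} extends to several independent exponents. A
\emph{$k$-expression} is an expression in which each loop carries an index in
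$\{1,\dots,k\}$. Its value at $(i_1,\dots,i_k)\in\N^k$ is obtained by repeating
every loop of index $j$ exactly $i_j$ times. A \emph{test set} of a language $L$ is
a subset $L'\subseteq L$ such that any two morphisms into a free monoid that
coincide on $L'$ also coincide on $L$.

\begin{corollary}\label{cor:grid}
Two $k$-expressions that have equal values on $\{1,\dots,9\}^k$ have equal values on
$\N^k$. Consequently, the set of values of a $k$-expression has a test set of at
most $9^k$ words, whatever its number of loops.
\end{corollary}

\begin{proof}
We show by induction on $j$ that the values are equal on
$\N^j\times\{1,\dots,9\}^{k-j}$. The case $j=0$ is the hypothesis. To pass from $j$
to $j+1$, fix all exponents except $i_{j+1}$. The loops with other indices become
constant words, and Theorem~\ref{thm:main} applies.

For the second claim, apply the first to the images of the $k$-expression under the
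two morphisms, omitting the loops whose image is empty.\qed
\end{proof}

We finally turn to copyless streaming string transducers, as defined in
\cite{FJLMPW25}. Such a transducer has a finite set $\mathcal X$ of word variables.
A piece of a run induces an \emph{update}
$\alpha:\mathcal X\to(\Sigma\cup\mathcal X)^*$ in which each variable occurs at most
once in all the words $\alpha(X)$ together. We extend $\alpha$ to a morphism that
fixes $\Sigma$. Its \emph{skeleton} $\hat\alpha$ is obtained by erasing the letters
of $\Sigma$. A piece of a run is an \emph{idempotent cycle} if it starts and ends in
the same state and $\hat\alpha\circ\hat\alpha=\hat\alpha$.

\begin{corollary}\label{cor:sst}
Consider two accepting runs of copyless streaming string transducers on the same
input, and a factor of the input on which both runs perform an idempotent cycle.
Suppose that the two outputs differ. Then there are at most nine integers $n\ge2$
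for which repeating both cycles $n$ times makes the outputs equal, and the outputs
still differ for some $n\in\{2,\dots,10\}$.
\end{corollary}

\begin{proof}
We recall the known shape of the pumped output (see \cite{FJLMPW25}). Let $\alpha$
be the update of one of the cycles, and let $X$ be a variable. If
$\hat\alpha(X)=\epsilon$, then $\alpha^n(X)=\alpha(X)$ for all $n\ge1$.

Otherwise let $Y$ occur in $\hat\alpha(X)$. By idempotency, $Y$ occurs in
$\hat\alpha(Z)$ for some variable $Z$ of $\hat\alpha(X)$. Since the update is
copyless, $Z=X$. So $\alpha(X)=pXq$ for some words $p$ and $q$. Comparing lengths in
$\hat\alpha(\hat\alpha(X))=\hat\alpha(X)$ shows that $\alpha(p)$ and $\alpha(q)$
contain no variable. Hence
$\alpha^n(X)=\alpha(p)^{n-1}\,\alpha(X)\,\alpha(q)^{n-1}$ for all $n\ge1$.

The output of the pumped run is obtained from a fixed word over
$\Sigma\cup\mathcal X$ by applying $\alpha^n$ and then substituting the values that
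the variables have before the cycle. It therefore equals $F(n-1)$ for an expression
$F$ that does not depend on $n$. Likewise the other output equals $G(n-1)$. By
assumption $F(0)\neq G(0)$, and both claims follow from
Theorem~\ref{thm:main}.\qed
\end{proof}

The number of loops of $F$ and $G$ in this proof can grow with the number of
variables, and the bound $m+n$ of \cite{Sa15} grows with it. The bound of
Corollary~\ref{cor:sst} is the same for all transducers.

%======================================================================
\end{document}
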